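# Level rearrangement at Borromean thresholds and the N-body Deser–Trueman formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N\ge3$ particles bound by long-range forces and perturbed by pair potentials of range $\varepsilon$ and strength $\lambda$. The limit $\varepsilon\to0$ is treated rigorously for strengths at which no subsystem binds. Between any two Borromean thresholds the spectrum has a plateau, on which the Deser–Trueman formula holds. The genuine $N$-body shift is the product of the density at the $N$-fold coincidence point and an explicit short-range factor. Near a simple threshold, the rearrangement is an avoided crossing whose gap, of order $\varepsilon^{(3N-7)/2}$, is computed with its coefficient. We also obtain the absorption that suppresses the rearrangement. For three particles it scales as $\varepsilon^3$.

## I. Introduction

For a two-body exotic atom, the effect of a short-range attraction is well understood.

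1. The S-wave levels are shifted by the product of the scattering length and the density at the origin [1].
2. When the short-range potential starts to bind, one level falls to nuclear energies and each of the others replaces its lower neighbor [2,3]. This limit is under mathematical control [4]. For nonzero angular momentum, the centrifugal barrier makes the rearrangement much narrower [5].

For three particles, the information is mostly numerical.

1. Richard and Fayard [6] computed three-boson spectra and proposed a sum of pair terms for the shift. They saw a rearrangement begin at the Borromean threshold, but found no second plateau. They also detected a second factorized term in the shift. Its short-range factor was left undefined, and its long-range factor did not appear to be the density at the triple point. Moriya, Horiuchi and Richard [7] extended the calculations to charged particles, leaving excited states and absorption for later work.
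2. Avoided crossings have been observed in other three-body calculations, with two-scale potentials [8] and in traps or boxes [9].
3. For bosons in a periodic box, Tan [10] expressed the three-body shift through a scattering hypervolume. Its poles at trimer thresholds were studied in [11].
4. Without long-range forces, the state at a Borromean threshold is known to be normalizable, and its tail is known [12,13]. This parallels the one-body problem in five or more dimensions [14].

To our knowledge, there is no theorem on the rearrangement of more than two particles, and no formula for its gap. We provide both, for arbitrary masses and any $N\ge3$, with Coulomb forces and harmonic confinement allowed. In particular, we identify the two factors sought in [6] and show that the second plateau does exist when the range is small enough.

Section II treats the short-range potential alone. The results are stated in Sec. III, proved in Sec. IV and interpreted in Sec. V. Section VI concludes.

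## II. The N-body spectrum with the short-range potential alone

### A. Notation

We set $\hbar=1$ and work on the space $X=\{\sum m_ix_i=0\}$, with $|x|^2=\sum 2m_i|x_i|^2$. The kinetic energy is then $-\Delta$. Put
$$n=\dim X=3(N-1),\qquad \nu=\frac{n-2}{2}\ge2,\qquad s=\nu-\frac14 .$$
For a pair $\alpha=(ij)$ of reduced mass $\mu_\alpha$, the vector $y_\alpha=\sqrt{2\mu_\alpha}\,(x_i-x_j)$ is a three-dimensional orthogonal component of $x$. We write $x=(y_\alpha,x')$. The short-range Hamiltonian is
$$h=-\Delta+\lambda V,\qquad V=\sum_\alpha v_\alpha(y_\alpha),$$
where the $v_\alpha$ are real and central, with $|v_\alpha(y)|\le C(1+|y|)^{-4}$.

All function spaces may be restricted to functions invariant under permutations of identical bosons, or under rotations, provided the potentials have that symmetry. Multiplicities refer to the chosen sector. We use the bilinear pairing $(u,w)=\int uw$, with transposition denoted by $T$. The quadratic form of $h$ is $h[u]$, and $\dot H^1$ is the homogeneous Sobolev space with norm $\|\nabla u\|$.

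Let $V_\varepsilon(x)=\varepsilon^{-2}V(x/\varepsilon)$. Hardy's inequalities read $\nu\|u/|x|\|\le\|\nabla u\|$ and $\|u/|y_\alpha|\|\le2\|\nabla u\|$. Since $|V_\varepsilon|\le C\sum|y_\alpha|^{-2}$, they give, with dominated convergence,
$$\||V_\varepsilon|^{1/2}u\|\le C\|\nabla u\|,\qquad \lim_{\varepsilon\to0}\||V_\varepsilon|^{1/2}u\|=0\qquad(u\in\dot H^1).\tag{1}$$

Let $\lambda_c>0$ be the supremum of the strengths for which the short-range Hamiltonian of every proper subsystem is nonnegative. For $N=3$ this is the two-body threshold. Fix any $0<\Lambda<\lambda_c$.

### B. Separating the N-body collisions

We first show that all binding can be removed by switching off the forces in a bounded region of $X$.

**Lemma 1.** *There are $\delta>0$ and a smooth radial function $0\le\chi\le1$, vanishing near the origin and equal to 1 outside a ball $B$, with the following property. With $V^\flat=\chi^2V$ and $h^\flat=-\Delta+\lambda V^\flat$,*
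$$h^\flat[u]\ge\delta\|\nabla u\|^2+s^2\|u/|x|\|^2\qquad(0\le\lambda\le\Lambda).\tag{2}$$

*Proof.* Each proper subsystem has a Hamiltonian bounded below by $\delta_0(-\Delta)$, where $\delta_0=1-\Lambda/\lambda_c$. Use the Ruelle–Simon partition of unity, labelled by the two-cluster decompositions [15]. Its members are homogeneous of degree zero. On the support of each one, the pairs joining the two clusters satisfy $|y_\alpha|\ge c|x|$, so their potentials are bounded by $C/|x|^2$. The IMS localization formula [15] gives
$$h[u]\ge\delta_0\|\nabla u\|^2-C_0\|u/|x|\|^2 .\tag{3}$$
By scaling, (3) also holds with $V_\varepsilon$ in place of $V$.

We claim that for each $\eta>0$ there is a radius $\rho_0$ such that
$$h[u]\ge(\nu^2-\eta)\|u/|x|\|^2\qquad\text{if }u=0\text{ on }|x|<\rho_0.\tag{4}$$
Localize in $\log|x|$ on intervals of a large fixed length $L$. The error is $CL^{-2}|x|^{-2}\le\frac\eta2|x|^{-2}$. It therefore suffices to prove (4), with $\eta/2$, on shells $\rho\le|x|\le e^L\rho$ with $\rho$ large.

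Suppose this fails, and rescale to $\rho=1$. We obtain $\varepsilon_k\to0$, forms $h_k=-\Delta+\lambda_kV_{\varepsilon_k}$, and functions $u_k$ supported in a fixed shell, with $\|u_k/|x|\|=1$ and $h_k[u_k]<\nu^2-\eta/2$. By (3), a subsequence converges to some $u$, weakly in $H^1$ and strongly in $L^2$. Write $u_k=u+r_k$. By (1), $h_k[u]\to\|\nabla u\|^2$ and the cross terms tend to zero. By (3), $\liminf h_k[r_k]\ge0$. Hence $\liminf h_k[u_k]\ge\|\nabla u\|^2\ge\nu^2$, a contradiction.

Now take $\chi=\sin\vartheta(\log|x|)$ and $\tilde\chi=\cos\vartheta(\log|x|)$. Here $\vartheta$ vanishes for $|x|\le\rho_0$ and then rises to $\pi/2$, with $\vartheta'^2\le\eta$. Then
$$h^\flat[u]\ge h[\chi u]+\|\nabla(\tilde\chi u)\|^2-\eta\|u/|x|\|^2 .$$
By (4) and Hardy's inequality, the right side is at least $(\nu^2-2\eta)\|u/|x|\|^2$. By (3), it is also at least $\delta_0\|\nabla u\|^2-(C_0+\eta)\|u/|x|\|^2$. Choose $\eta$ with $\nu^2-2\eta>s^2$. A convex combination, with a small weight on the second bound, gives (2). ∎

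We fix $\chi$ and put $V^{\rm in}=V-V^\flat$, which is supported in $B$. Complex strengths with $0\le\operatorname{Re}\lambda\le\Lambda$ and $|\operatorname{Im}\lambda|\le1$ are allowed from now on. Inequality (2) then holds for the real part of the form.

For $f\in L^2(B)$, let $Gf\in\dot H^1$ be the solution of $h^\flat Gf=f$ given by the Lax–Milgram theorem. Let $K_0f$ be its restriction to $B$. The operator $K_0$ is compact on $L^2(B)$.

The function $u=Gf$ decays, by an Agmon-type argument similar to that of [13]. Let $\langle x\rangle=\max(|x|,1)$ and $w=\min(\langle x\rangle,M)^t$, with $0\le t\le s$. Testing the equation against $w^2\bar u$ and using (2),
$$\delta\|\nabla(wu)\|^2\le\operatorname{Re}h^\flat[wu]-\|u\nabla w\|^2\le C\|f\|\,\|\nabla(wu)\|.$$
Letting $M\to\infty$ and using Hardy's inequality, we get
$$\|\nabla(\langle x\rangle^tGf)\|+\|\langle x\rangle^t\nabla Gf\|+\|\langle x\rangle^{t-1}Gf\|\le C\|f\|.\tag{5}$$
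In particular, $Gf\in L^2(X)$. Since $2s>n-3$, we also have
$$\int|V|\langle x\rangle^{-2s}<\infty .\tag{6}$$
By (1), (5) and (6), $VGf$ is integrable. We may therefore define $u^\flat\in L^2(B)$ by
$$(f,u^\flat)=\int f-\lambda\int V^\flat\,Gf .\tag{7}$$
This is the zero-energy scattering solution $1-\lambda(h^\flat)^{-1}V^\flat$, restricted to $B$. Both $G$, as a map into $L^2(X)$, and $u^\flat$ are analytic in $\lambda$, because (5) makes the tails uniformly small.

### C. Borromean thresholds

We call $\lambda_*\in(0,\lambda_c)$ a *threshold* if $h\varphi=0$ has a nonzero solution in $\dot H^1$ at that strength. This is equivalent to $\varphi=Gf$ with $(1+\lambda_*V^{\rm in}K_0)f=0$. By the analytic Fredholm theorem, there are finitely many thresholds in $[0,\Lambda]$.

For real $\lambda$, let $\mathcal N(\lambda)$ be the number of negative eigenvalues of $h$. By the Birman–Schwinger principle, it is the number of eigenvalues below $-1$ of $K_0^{1/2}\lambda V^{\rm in}K_0^{1/2}$. It is thus finite and constant between thresholds. It increases at each threshold, since $h/\lambda$ is strictly decreasing.

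At a simple threshold, take $\varphi$ real with $\|\varphi\|=1$, and set
$$\kappa=-\int V\varphi^2=\frac{\|\nabla\varphi\|^2}{\lambda_*}>0,\qquad \gamma=-\lambda_*\int V\varphi .\tag{8}$$
For the first threshold, $\gamma$ is known to be proportional to the coefficient of the tail $|x|^{2-n}$ of $\varphi$ [13].

At the first threshold $h\ge0$, so $|\varphi|$ is also a solution, and it is positive by Harnack's inequality. This threshold is therefore always simple, and $\gamma\ne0$ if $V\le0$.

Away from thresholds, we define the short-range factor
$$D(\lambda)=\big(u^\flat,\,(1+\lambda V^{\rm in}K_0)^{-1}\lambda V^{\rm in}\,u^\flat\big).\tag{9}$$

## III. The N-body energies with long- and short-range forces

The long-range potential is $W=W_C+U$. Here $W_C=\sum q_\alpha/|y_\alpha|$ with real $q_\alpha$, and $U$ is the sum of a real bounded continuous function and a nonnegative quadratic form $U_2$. We compare
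$$H_0=-\Delta+W,\qquad H=H_0+\lambda V_\varepsilon,\qquad H^\flat=H_0+\lambda V^\flat_\varepsilon ,$$
where $V^\flat_\varepsilon$ is scaled in the same way as $V_\varepsilon$. In the *background* Hamiltonian $H^\flat$, all pairs interact, except when the $N$ particles are together within a distance of order $\varepsilon$.

Let $E_0$ be a simple eigenvalue of $H_0$, lying below the essential spectrum of $H_0$ on the full space. Its real normalized eigenfunction $\Psi$ is continuous and satisfies $|\Psi|\le Ce^{-c|x|}$ [16, Secs. C.1 and C.3]. It belongs to the Sobolev space $H^2$, as does the whole domain of $H_0$. Choose $r_0$ so that the rest of the spectrum is farther than $3r_0$ from $E_0$, and let $\mathbb D=\{|z-E_0|<r_0\}$.

Let $a_\alpha(\lambda)$ be the scattering length of $-\Delta_y+\lambda v_\alpha$, and put
$$A(\lambda)=4\pi\sum_\alpha a_\alpha(\lambda)\,\langle\Psi|\delta^{(3)}(y_\alpha)|\Psi\rangle .$$

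**Theorem 1 (plateaus).** *Let $\lambda\in[0,\Lambda]$ not be a threshold. As $\varepsilon\to0$, $H$ converges to $H_0$ in the norm-resolvent sense, and exactly $\mathcal N(\lambda)$ levels of $H$ tend to $-\infty$. If the $k$-th level of $H_0$ lies below its essential spectrum, it is the limit of level number $k+\mathcal N(\lambda)$ of $H$. The level in $\mathbb D$ is*
$$E=E_0+\varepsilon A(\lambda)+O(\varepsilon^{3/2}).\tag{10}$$

**Theorem 2 (the N-body term).** *For small $\varepsilon$, $H^\flat$ has a single level $E^\flat(\lambda)$ in $\mathbb D$. It is analytic in $\lambda$ and satisfies (10) uniformly on $[0,\Lambda]$, thresholds included. Away from thresholds,*
$$E=E^\flat+\varepsilon^{3N-5}\big[\Psi(0)^2D(\lambda)+o(1)\big].\tag{11}$$
*Near a simple threshold $\lambda_*<\Lambda$,*
$$D(\lambda)=\frac{\gamma^2}{\kappa\,(\lambda-\lambda_*)}+O(1).\tag{12}$$

The next result remains valid through the threshold.

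**Theorem 3 (rearrangement).** *Let $\lambda_*<\Lambda$ be a simple threshold. There is a complex neighborhood $\mathcal U$ of $\lambda_*$ such that, for small $\varepsilon$ and $\lambda\in\mathcal U$, the spectrum of $H$ in $\mathbb D$ consists of the solutions $z$ of*
$$(z-E^\sharp)\Big(z-E^\sharp+\kappa_\varepsilon\,\frac{\lambda-\lambda_\varepsilon}{\varepsilon^2}\Big)=\varepsilon^{3N-7}\,\Gamma_\varepsilon .\tag{13}$$
*Here $E^\sharp(\lambda)=E^\flat(\lambda)+O(\varepsilon^{3N-5})$, $\kappa_\varepsilon(z,\lambda)$ and $\Gamma_\varepsilon(z,\lambda)$ are analytic. As $\varepsilon\to0$ and $\lambda\to\lambda_*$, uniformly in $z$,*
$$\kappa_\varepsilon\to\kappa,\qquad\Gamma_\varepsilon\to\gamma^2\Psi(0)^2 .$$
*The crossing strength $\lambda_\varepsilon$ is real, and*
$$\lambda_\varepsilon=\lambda_*+\frac{\varepsilon}{\kappa}\int W_C\,\varphi^2+o(\varepsilon).\tag{14}$$
*If $W_C=0$, then more precisely*
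$$\lambda_\varepsilon=\lambda_*+\frac{\varepsilon^2}{\kappa}\,\big[U(0)-E_0\big]+o(\varepsilon^2).\tag{15}$$

**Corollary.** *Assume in addition that $\gamma\Psi(0)\neq0$, and define*
$$g=|\gamma\Psi(0)|\,\varepsilon^{(3N-7)/2},\qquad\tau=\frac{\kappa(\lambda-\lambda_\varepsilon)}{2\varepsilon^2g}.$$

*(a) Uniformly for bounded $\tau$, the levels in $\mathbb D$ are*
$$E_\pm=E^\sharp(\lambda_\varepsilon)+g\big[-\tau\pm\sqrt{1+\tau^2}+o(1)\big].\tag{16}$$
*For real strengths in this window, the minimal gap is $2g\,[1+o(1)]$.*

*(b) If $\varepsilon\to0$, $\lambda\to\lambda_*$ and $|\tau|\to\infty$, the level closest to $E^\sharp$ is*
$$E^\sharp(\lambda)+\varepsilon^{3N-5}\,\frac{\gamma^2\Psi(0)^2}{\kappa(\lambda-\lambda_\varepsilon)}\,[1+o(1)].$$

*(c) The two levels coalesce at two points $\tau=\pm i+o(1)$. Let $\operatorname{Re}\tau$ sweep a large fixed interval centered at 0, at fixed $\operatorname{Im}\tau$. For small $\varepsilon$, the atomic and nuclear branches are exchanged if $|\operatorname{Im}\tau|<1$, and are not exchanged if $|\operatorname{Im}\tau|>1$. The critical absorption is thus*
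$$|\operatorname{Im}\lambda|\simeq\frac{2|\gamma\Psi(0)|}{\kappa}\,\varepsilon^{3(N-1)/2}.\tag{17}$$

A few remarks on the scope of these statements:

- For the atomic ground state, $\Psi(0)\ne0$ by Harnack's inequality [16]. The corollary therefore always applies to the ground state and the first threshold of attractive potentials. This covers the model of [6], where $\varepsilon$ is the ratio of the two ranges.
- If $h$ has infinitely many bound states at $\lambda_c$, as in the Efimov effect [17], then $\mathcal N(\lambda)\to\infty$ as $\lambda\uparrow\lambda_c$. Theorem 1 then gives infinitely many plateaus, each formed in the limit $\varepsilon\to0$.
- The function $D$ does not depend on $W$. The splitting (11) depends on the cutoff $\chi$, but the residue in (12), the gap and the critical absorption do not.
- A one-body analog of the level count in Theorem 1 appears in [18].

## IV. Derivation

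The main difficulty is that $V$ does not decay along the directions where one pair stays close. These pair collisions cannot be treated as a small perturbation. We keep them in $H^\flat$, and use (2) to control the propagation between the two length scales.

Below, constants are uniform in small $\varepsilon$, in $\lambda$, and in $z\in Z$, where $Z$ is any fixed compact set disjoint from the spectrum of $H_0$.

### A. The background resolvent

Let $Q$ be the form domain of $H_0$, with $\|u\|_Q^2=\|\nabla u\|^2+\int(1+U_2)|u|^2$, and let $Q^*$ be its dual. Introduce the weight
$$b(x)=\min\big(\max(|x|,\varepsilon),1\big).$$
It satisfies $|\nabla b|\le b/|x|$ and, by Hardy's inequality, $\|u/b\|\le C\|u\|_Q$.

**Lemma 2.** *For small $\varepsilon$ and $z\in Z$, the resolvent $R(z)=(H^\flat-z)^{-1}$ exists, and*
$$\|R(z)-(H_0-z)^{-1}\|\le C\varepsilon^{1/2},\tag{18}$$
$$\|b^tR(z)f\|_Q\le C\|b^tf\|_{Q^*}\qquad(0\le t\le s).\tag{19}$$

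*Proof.* Inequality (2) is scale invariant, and $W_C$ is infinitesimally form bounded. For a sufficiently negative $z_0$, independent of $\varepsilon$, we therefore have
$$\operatorname{Re}\,\big(b^{2t}\bar u,(H^\flat-z_0)u\big)=\operatorname{Re}\,(H^\flat-z_0)[b^tu]-\|u\nabla b^t\|^2\ge c\|b^tu\|_Q^2 .$$
This proves (19) at $z_0$.

The Sobolev embedding in the variable $y_\alpha$ gives
$$\||V_\varepsilon|^{1/2}u\|^2\le\varepsilon\sum_\alpha\|v_\alpha\|_1\sup_{y_\alpha}\|u(y_\alpha,\cdot)\|^2\le C\varepsilon\|u\|_{H^2}^2 .$$
Combined with (1), this shows that $R(z_0)\lambda V^\flat_\varepsilon(H_0-z_0)^{-1}$ has norm $O(\varepsilon^{1/2})$. This is (18) at $z_0$. It extends to $Z$ through $R(z)=R(z_0)[1-(z-z_0)R(z_0)]^{-1}$.

To extend (19), take an integer $k\ge s+1$ and write
$$R(z)=\sum_{j=1}^k(z-z_0)^{j-1}R(z_0)^j+(z-z_0)^kR(z)R(z_0)^k .$$
The terms of the sum obey (19). For the last term, suppose that $b^tw$ is bounded in $Q$, and put $t'=\max(t-1,0)$. Then $b^{t'}w$ is bounded in $L^2$, so $b^{t'}R(z_0)w$ is bounded in $Q$. Iterating gives $\|R(z_0)^kf\|\le C\|b^tf\|_{Q^*}$. Finally, $R(z)=R(z_0)[1+(z-z_0)R(z)]$ is bounded from $L^2$ to $Q$, and multiplication by $b^t$ is bounded on $Q$. ∎

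Let $\mathcal C$ be the circle $|\zeta-E_0|=2r_0$. By (18), the projector $P=-\frac1{2\pi i}\oint_{\mathcal C}R(\zeta)\,d\zeta$ has rank one. It defines a level $E^\flat\to E_0$ and an eigenfunction
$$\Psi^\flat=\frac{P\Psi}{(\Psi,P\Psi)^{1/2}}=\Psi+O(\varepsilon^{1/2})\quad\text{in }L^2 ,$$
both analytic in $\lambda$. Since $P^T=P$, we have $Pu=(\Psi^\flat,u)\Psi^\flat$. The reduced resolvent is
$$\hat R(z)=R(z)-\frac{P}{E^\flat-z}=\frac1{2\pi i}\oint_{\mathcal C}\frac{R(\zeta)}{\zeta-z}\,d\zeta .\tag{20}$$
It is analytic in $z$, and bounded from $Q^*$ to $Q$, for $|z-E_0|\le3r_0/2$.

### B. Matching the two scales

For $f\in L^2(B)$, put $(Jf)(x)=\varepsilon^{-\nu-2}f(x/\varepsilon)$. Then $J^Tu$ is the restriction of $\varepsilon^\nu u(\varepsilon x)$ to $B$, and
$$H=H^\flat+J\lambda V^{\rm in}J^T .$$
Define $K(z)=J^TR(z)J$ and $\psi=\varepsilon^{-\nu}J^T\Psi^\flat$.

**Lemma 3.** *In the norms of $L^2(B)$ and of its bounded operators,*
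$$K(z)=K_0-\varepsilon\,G^TW_CG+O(\varepsilon^2),\tag{21}$$
$$\partial_zK(z)=\varepsilon^2\big[G^TG+o(1)\big],\tag{22}$$
$$\psi=\Psi(0)\,u^\flat+o(1).\tag{23}$$
*If $W_C=0$, then*
$$K(z)=K_0+\varepsilon^2\,[z-U(0)]\,G^TG+o(\varepsilon^2).\tag{24}$$
*Moreover, $\|R(z)J\|=O(\varepsilon)$.*

*Proof.* Take $\|f\|=1$ and let $u(x)=\varepsilon^{-\nu}(Gf)(x/\varepsilon)$. It solves $(-\Delta+\lambda V^\flat_\varepsilon)u=Jf$, and $\|u\|=\varepsilon\|Gf\|$. Rescaling (5) gives
$$\|b^{t-1}u\|_{L^2(|x|<1)}\le C\varepsilon^t\quad(0\le t\le s),\qquad\|u\|_{H^1(|x|>1/2)}\le C\varepsilon^s .\tag{25}$$
Let $\theta$ be a smooth radial cutoff, equal to 1 for $|x|\le1/2$ and to 0 for $|x|\ge1$. Then
$$R(z)Jf=\theta u-R(z)e,\qquad e=[-\Delta,\theta]u+(W-z)\theta u .\tag{26}$$
By (25), the commutator term is $O(\varepsilon^s)$ in $L^2$. By Hardy's inequality, $W-z$ maps $L^2(|x|<1)$ boundedly into $Q^*$. Hence
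$$\|b^te\|_{Q^*}\le C\varepsilon^{\min(t+1,\,s)}\qquad(0\le t\le s).\tag{27}$$

*Proof of (22).* Recall that $s\ge7/4$. By (19) and (27),
$$\|Re\|\le C\|bRe\|_Q\le C\varepsilon^{7/4}.$$
Thus $RJf=u+O(\varepsilon^{7/4})$ in $L^2$. This gives $\|RJ\|=O(\varepsilon)$, and it gives (22) because $\partial_zK=(RJ)^TRJ$.

*Proof of (21) and (24).* Let primes refer to a second unit vector $f'$. Using (26) twice,
$$(f',Kf)=(f',K_0f)-(\theta u',e)+(Re',e).$$
The last term is $O(\varepsilon^2)$, by (19) and (27). If $W_C=0$, then $\|e\|_{Q^*}\le C(\varepsilon^s+\|b\theta u\|)=O(\varepsilon^{7/4})$, and this term is $o(\varepsilon^2)$. For the middle term, (25) and a change of variables give
$$(\theta u',e)=\varepsilon\,(Gf',W_CGf)+\varepsilon^2\int\theta(\varepsilon x)^2\,[U(\varepsilon x)-z]\,Gf'\,Gf+O(\varepsilon^{2s}).$$
The Coulomb integral is bounded by $C\|\nabla Gf'\|\,\|Gf\|$. The other integral tends to $[U(0)-z](Gf',Gf)$, uniformly in $f$ and $f'$, by (5) and the continuity of $U$.

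*Proof of (23).* For $\zeta\in\mathcal C$, the resolvent identity gives
$$(E_0-\zeta)\,(Jf,R(\zeta)\Psi)=(Jf,\Psi)-\lambda(\theta u,V^\flat_\varepsilon\Psi)+\lambda(R(\zeta)e,V^\flat_\varepsilon\Psi).\tag{28}$$
The first term is $\varepsilon^\nu[\Psi(0)\int f+o(1)]$. In the second,
$$(\theta u,V^\flat_\varepsilon\Psi)=\varepsilon^\nu\int V^\flat\,Gf\;(\theta\Psi)(\varepsilon x)\,dx=\varepsilon^\nu\Big[\Psi(0)\int V^\flat Gf+o(1)\Big].$$
Indeed, by (1) and (5), the error in the bracket is at most
$$C\,\big\||V|^{1/2}\langle x\rangle^{-s}\,[(\theta\Psi)(\varepsilon x)-\Psi(0)]\big\|,$$
which tends to zero by (6) and dominated convergence.

The third term of (28) is at most
$$C\,\|b^{s-1}Re\|_Q\;\big\||V_\varepsilon|^{1/2}b^{1-s}\Psi\big\|.$$
The first norm is $O(\varepsilon^s)$, by (19) and (27). The square of the second is at most
$$C\varepsilon\int_{\mathbb R^{n-3}}\min(|x'|,1)^{2-2s}e^{-2c|x'|}\,dx'=O(\varepsilon),$$
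since $2s-2<n-3$. The third term is therefore $O(\varepsilon^{s+1/2})=o(\varepsilon^\nu)$.

By (7), the right side of (28) equals $\varepsilon^\nu[\Psi(0)(f,u^\flat)+o(1)]$, uniformly in $f$ and $\zeta$. Dividing by $E_0-\zeta$ and integrating over $\mathcal C$ gives (23). ∎

By Cauchy's formula (20), the expansions (21), (22) and (24) also hold for $\hat K(z)=J^T\hat R(z)J$, throughout $|z-E_0|\le3r_0/2$.

### C. The shift of the background level

In this subsection $\lambda\in[0,\Lambda]$. Let $1+\omega_\alpha$ be the zero-energy solution of $-\Delta_y+\lambda v_\alpha$ that tends to 1 at infinity. The pair is strictly below its threshold. Standard two-body theory then gives, uniformly in $\lambda$,
$$|\omega_\alpha|\le\frac{C}{1+|y|},\qquad|\nabla\omega_\alpha|\le\frac{C}{(1+|y|)^2}.$$
The function $\mathcal E_\alpha=|\nabla\omega_\alpha|^2+\lambda v_\alpha(1+\omega_\alpha)^2$ is $O((1+|y|)^{-4})$. Integration by parts gives $\int\mathcal E_\alpha=4\pi a_\alpha$.

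We use the Jastrow-type trial function $\Phi=(1+\Omega)\Psi$, with $\Omega=\sum_\alpha\omega_\alpha(y_\alpha/\varepsilon)$. For $\alpha\ne\beta$ and $k=1,2$, the decay of $\Psi$ implies
$$\int\Psi(y_\alpha,x')^2\,|y_\beta|^{-k}\,dx'\le Ce^{-c|y_\alpha|}.\tag{29}$$
A direct computation gives
$$(H-E_0)\Phi=\lambda\Psi\sum_{\alpha\ne\beta}\varepsilon^{-2}v_\alpha(y_\alpha/\varepsilon)\,\omega_\beta(y_\beta/\varepsilon)-2\nabla\Psi\cdot\nabla\Omega .$$
In $Q^*$, the first term is $O(\varepsilon^{3/2})$ by (1) and (29). The second is $O(\varepsilon)$, because $|\nabla\Omega|\le C\varepsilon\sum|y_\alpha|^{-2}$ and $\|\nabla\Psi/|y_\alpha|\|\le C\|\Psi\|_{H^2}$.

For the energy, we have
$$(\Phi,(H-E_0)\Phi)=\int\Psi^2\big[|\nabla\Omega|^2+\lambda V_\varepsilon(1+\Omega)^2\big].$$
By (29), the terms involving two different pairs are $O(\varepsilon^2)$. The remaining terms are
$$\varepsilon\sum_\alpha\int\mathcal E_\alpha(y)\,\varrho_\alpha(\varepsilon y)\,dy,\qquad\varrho_\alpha(y)=\int\Psi(y,x')^2\,dx' .$$
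Since $\Psi\in H^2$, the density $\varrho_\alpha$ is Hölder continuous with exponent $1/2$. The energy is therefore $\varepsilon A+O(\varepsilon^{3/2})$.

Replacing $H$ by $H^\flat$ changes the residual by $O(\varepsilon^\nu)$ in $Q^*$, and the energy by $O(\varepsilon^{2\nu})$. Thus $r=(H^\flat-E_0)\Phi$ satisfies
$$\|r\|_{Q^*}=O(\varepsilon),\qquad(\Phi,r)=\varepsilon A+O(\varepsilon^{3/2}).$$
Now $\Phi=c\,\Psi^\flat+\hat R(E_0)r$, with $c=(\Psi^\flat,\Phi)=1+O(\varepsilon^{1/2})$. Pairing with $r$ gives $(\Phi,r)=c^2(E^\flat-E_0)+O(\varepsilon^2)$. Hence
$$E^\flat=E_0+\varepsilon A(\lambda)+O(\varepsilon^{3/2}).\tag{30}$$

### D. Reduction to two equations

We perform a Feshbach-type reduction. Since $H-H^\flat$ is relatively compact, $H-z$ is Fredholm of index zero for $z\in\mathbb D$. It suffices to find the eigenvalues.

If $(H-z)u=0$, put $f=-\lambda V^{\rm in}J^Tu$. Then $u=c\,\Psi^\flat+\hat R(z)Jf$ for some number $c$, and
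$$(z-E^\flat)\,c+\varepsilon^\nu(\psi,f)=0,\qquad f=-\lambda V^{\rm in}w,\qquad w=c\,\varepsilon^\nu\psi+\hat Kf .\tag{31}$$
Conversely, each nonzero solution $(c,f)$ of (31) gives an eigenfunction. This remains true at $z=E^\flat$.

For a real $p\in L^2(B)$, to be chosen below, let $Y=\lambda V^{\rm in}+p\,(p,\cdot)$. Suppose that $S_0=(1+YK_0)^{-1}$ exists. By (21), $S=(1+Y\hat K)^{-1}$ then exists for small $\varepsilon$ and tends to $S_0$. With $d=(p,w)$, the equation for $f$ becomes
$$f=-c\,\varepsilon^\nu SY\psi+d\,Sp .$$
Insert this into the first equation of (31) and into the definition of $d$. Using $1-\hat KSY=S^T$, we obtain
$$\begin{pmatrix}z-E^\flat-\varepsilon^{2\nu}\Theta&\varepsilon^\nu\beta\\ \varepsilon^\nu\beta&F\end{pmatrix}\begin{pmatrix}c\\ d\end{pmatrix}=0,\tag{32}$$
where
$$\Theta=(\psi,SY\psi),\qquad\beta=(\psi,Sp),\qquad F=(p,\hat KSp)-1 .$$
These functions are analytic and uniformly bounded. By Rouché's theorem, the upper left entry of (32) has a single zero $E^\sharp=E^\flat+O(\varepsilon^{2\nu})$, which is analytic in $\lambda$. That entry equals $(z-E^\sharp)[1+O(\varepsilon^{2\nu})]$ on $\mathbb D$.

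### E. Proof of Theorems 1 and 2 away from thresholds

Take $p=0$. Then $\beta=0$ and $F=-1$, so the only eigenvalue in $\mathbb D$ is $E^\sharp$. By (21) and (23), $\Theta\to\Psi(0)^2D(\lambda)$. Since $2\nu=3N-5$, this proves (11). Together with (30), it proves (10).

For $z\in Z$, Lemma 3 gives
$$(H-z)^{-1}=R-RJ\,(1+\lambda V^{\rm in}K)^{-1}\lambda V^{\rm in}\,J^TR=R+O(\varepsilon^2).$$
With (18), this is the norm-resolvent convergence.

Now fix any real $z$ below the spectrum of $H_0$. We have $H^\flat\ge z_0$, and Lemma 2 excludes spectrum in $[z_0,z]$, so $H^\flat-z$ is positive for small $\varepsilon$. The number of levels of $H$ below $z$ is then the number of eigenvalues below $-1$ of $K(z)^{1/2}\lambda V^{\rm in}K(z)^{1/2}$. This compact operator converges in norm to $K_0^{1/2}\lambda V^{\rm in}K_0^{1/2}$, of which $-1$ is not an eigenvalue. The number is therefore $\mathcal N(\lambda)$ for small $\varepsilon$.

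As $z$ is arbitrary, these levels tend to $-\infty$. The labelling of the other levels follows from the norm-resolvent convergence. ∎

### F. Proof of Theorem 3, of Eq. (12) and of the corollary

Choose $p$ with $(p,\varphi)=1$. At $\lambda_*$, the operator $1+YK_0$ is injective. Indeed, if it annihilates $f$, then $u=Gf$ solves $hu+(p,u)p=0$. Pairing with $\varphi$ gives $(p,u)=0$. So $u$ is a multiple of $\varphi$, and hence zero. By the Fredholm alternative, $S_0$ exists for $\lambda$ in a small disc $\mathcal U$ around $\lambda_*$.

The function $u_\lambda=GS_0p$ solves
$$hu_\lambda+(p,u_\lambda)\,p=p,$$
so $u_{\lambda_*}=\varphi$ and $S_0p=-\lambda_*V^{\rm in}\varphi$ at $\lambda_*$. As $\varepsilon\to0$, $F$ converges uniformly to $F_0(\lambda)=(p,u_\lambda)-1$. Differentiating the last equation in $\lambda$ and pairing with $\varphi$, we find
$$F_0(\lambda_*)=0,\qquad F_0'(\lambda_*)=-\int V\varphi^2=\kappa .\tag{33}$$
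By (7), at $\lambda_*$,
$$(u^\flat,S_0p)=-\lambda_*\int V^{\rm in}\varphi-\lambda_*\int V^\flat\varphi=\gamma .\tag{34}$$
The elimination of $d$ in Sec. IV D, carried out with $K_0$ in place of $\hat K$, gives
$$D(\lambda)=(u^\flat,S_0Yu^\flat)+\frac{(u^\flat,S_0p)^2}{F_0(\lambda)} .$$
With (33) and (34), this proves (12).

Next, $\partial_zF=(Sp,\partial_z\hat K\,Sp)$. By (22),
$$F(z,\lambda)=F(E^\sharp,\lambda)+\varepsilon^2(z-E^\sharp)\,q_\varepsilon(z,\lambda),$$
where $q_\varepsilon$ converges uniformly to $(u_\lambda,u_\lambda)$, which equals 1 at $\lambda_*$. Shrink $\mathcal U$ so that this limit stays away from zero and $\lambda_*$ is the only zero of $F_0$. By Hurwitz's theorem,
$$F(E^\sharp(\lambda),\lambda)=(\lambda-\lambda_\varepsilon)\,k_\varepsilon(\lambda),$$
with $\lambda_\varepsilon\to\lambda_*$ and $k_\varepsilon\to F_0(\lambda)/(\lambda-\lambda_*)$. The left side is real for real $\lambda$, so its unique zero $\lambda_\varepsilon$ is real.

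The vanishing of the determinant in (32) is now exactly (13), with
$$\kappa_\varepsilon=\frac{k_\varepsilon}{q_\varepsilon},\qquad\Gamma_\varepsilon=\frac{\beta^2}{q_\varepsilon}\,[1+O(\varepsilon^{2\nu})].$$
The stated limits follow from (23), (33) and (34).

To locate $\lambda_\varepsilon$, use the identity
$$F-F_0=(Sp,(\hat K-K_0)S_0p)$$
at $\lambda=\lambda_*$ and $z=E^\sharp$. The left side is $(\lambda_*-\lambda_\varepsilon)[\kappa+o(1)]$. By (21), the right side is $-\varepsilon\int W_C\varphi^2+o(\varepsilon)$. If $W_C=0$, it is $\varepsilon^2[E_0-U(0)]+o(\varepsilon^2)$, by (24). This gives (14) and (15), and completes the proof of Theorem 3.

For the corollary, put $\xi=(z-E^\sharp)/g$. Equation (13) becomes
$$\xi^2+2\tau\,[1+o(1)]\,\xi=1+o(1),\tag{35}$$
with coefficients analytic in $\xi$ and $\tau$.

(a) For bounded $\tau$, all solutions of (35) are bounded. By Hurwitz's theorem there are two, counted with multiplicity, and they converge to $-\tau\pm\sqrt{1+\tau^2}$. Cauchy's estimate gives $\partial_\lambda E^\sharp=o(1)$, so $E^\sharp(\lambda)-E^\sharp(\lambda_\varepsilon)=o(g)$.

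(b) For $|\tau|\to\infty$, Rouché's theorem gives exactly one solution with $|\xi|\le1$. By (35), it equals $[1+o(1)]/(2\tau)$.

(c) The squared difference of the two roots is analytic in $\tau$ and converges to $4(1+\tau^2)$. It thus has one simple zero near each of $\pm i$. The limiting atomic root, which behaves as $1/(2\tau)$ at infinity, is analytic outside the segment $[-i,i]$. It continues into the other root across the interior of that segment. A horizontal path crosses the interior if $|\operatorname{Im}\tau|<1$ and misses the segment if $|\operatorname{Im}\tau|>1$. In either case the limiting roots stay distinct along the path, so the exact roots follow them for small $\varepsilon$. ∎

## V. Interpretation

For three identical bosons of unit mass, Eq. (16) reads
$$E_\pm=E_0+\varepsilon\Big\{12\pi\,a(\lambda_*)\,\langle\delta^{(3)}(x_1-x_2)\rangle+|\gamma\Psi(0)|\big(-\tau\pm\sqrt{1+\tau^2}\big)\Big\}+o(\varepsilon).$$
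The first term in braces is the pair formula proposed in [6]. The second is the three-body correction. The two are comparable in a window of strengths of width $\varepsilon^3$. At a fixed distance from the threshold, the three-body term drops to order $\varepsilon^4$. For $N\ge4$, the gap is smaller than the pair shift, by a relative order $\varepsilon^{3(N-3)/2}$.

The pattern differs from that of the two-body S wave, where all levels move together. Here a compact state descends through the atomic spectrum with slope $-\kappa/\varepsilon^2$, and meets the levels one at a time. Without Coulomb forces, (15) shows that the crossings are separated by $O(\varepsilon^2)$ in strength, which is much more than their width. This resembles the two-body case with a centrifugal barrier [5]. The hyperradial barrier plays the role of an angular momentum $(n-3)/2$, equal to $3/2$ for three particles.

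Equation (9) has the form of a two-potential formula: $D$ is the part of the zero-energy $N$-body scattering amplitude that is generated by $V^{\rm in}$. For $N=3$, it plays the role of the hypervolume of [10], measured relative to the background.

Two of our conclusions differ from the numerical indications of [6]. The following explanations are plausible but not proved.

- **The second plateau.** Theorem 1 establishes it as $\varepsilon\to0$. In the model of [6], however, the Borromean window $0.8\lesssim\lambda<1$ lies close to the two-body threshold. The scattering length is large there, so $\varepsilon|a|$ need not be small for range ratios between 10 and 30.
- **The long-range factor.** Theorem 2 shows that it is $\Psi(0)^2$. The background level, however, is expected to contain pair terms of order $\varepsilon^2$. These would mask a term of order $\varepsilon^4$ in a fit to the total shift.

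## VI. Conclusions

Below the binding threshold of the subsystems, an $N$-body exotic atom has a Deser–Trueman plateau between any two Borromean thresholds. The genuine $N$-body shift is $\varepsilon^{3N-5}\Psi(0)^2D(\lambda)$. At a simple threshold, the rearrangement is governed by the two-level equation (13). Its gap, width and critical absorption are fixed by two numbers from the short-range problem, $\gamma$ and $\kappa$, and one from the atom, $\Psi(0)$.

The results are asymptotic and do not say how small $\varepsilon$ must be for a given potential. The background level has been evaluated only to first order. The crossing formulas assume a simple atomic level and a simple threshold, and absorption is modeled by a complex strength. The region $\lambda\ge\lambda_c$, where subsystems bind and the atomic levels can become resonances, is not covered.
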